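\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\tcA}{\tilde{\mathcal A}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title[Critical free perpetuities]{Critical Free Perpetuities: Existence and\\
Tail Asymptotics without Subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belinschi, Ko\l{}odziejek and
Szpojankowski on the existence, uniqueness and power-law tails of the solution to
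\[
\X\eqd\A^{1/2}\X\A^{1/2}+\B,
\]
where $\X$ is free from $(\A,\B)$ and $\tau(\A)=1$. The only substantial input
from free probability is the multiplicativity of the $S$-transform. All four tail
formulas, with their constants, come from computing the area between two graphs
in two ways.

The argument also gives more. Boundedness of $\B$ is replaced by a first or
second moment, irreducibility is not needed, and the series representing $\X$
converges almost uniformly with no assumption on the tail of $\A$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem description and earlier work}

Let $(\cA,\tau)$ be a tracial $W^*$-probability space and $\tcA$ its algebra of
affiliated operators. Given self-adjoint $\A,\B\in\tcA$ with $\A\ge0$, a free
perpetuity is a self-adjoint $\X$ whose distribution $\mu_\X$ solves
\begin{equation}\label{eq:affine}
\X\eqd\A^{1/2}\X\A^{1/2}+\B,\qquad \X\mbox{ is free from }(\A,\B).
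\end{equation}
The dependence between $\A$ and $\B$ is arbitrary. The whole paper concerns the
critical case, so we always assume that
\begin{equation}\label{eq:crit}
\A\ge0,\qquad \tau(\A)=1,\qquad \A\mbox{ is non-Dirac}.
\end{equation}

Solutions of the classical equation $X\eqd AX+B$ have power-law tails under the
conditions found by Kesten \cite{Kes73} and Goldie \cite{Gol91}. Belinschi,
Ko\l{}odziejek and Szpojankowski \cite{BKS} discovered that \eqref{eq:crit} leads
to the same phenomenon for \eqref{eq:affine}, and they computed the exponents and
the constants. Free perpetuities have since been obtained as limits of matrix
models \cite{KS26} and of polynomial models \cite{LBK26}. When $\B$ is a multiple
of $\A$, equation \eqref{eq:affine} becomes a functional equation for the
$S$-transform of $\X$, see \cite{GBL21} and \cite[Section 4]{BKS}. For general
$\B$, the only proof of the tail asymptotics known to us is the one in
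\cite{BKS}. It rests on a subordination theory for the right-hand side of
\eqref{eq:affine}, developed there for unbounded operators. Our purpose is to
give a direct proof.

\subsection{Existence of the free perpetuity}

Let $(\A_n,\B_n)_{n\ge1}$ be free copies of $(\A,\B)$. Iterating
\eqref{eq:affine} leads to the series
\begin{equation}\label{eq:series}
\Ss=\sum_{n=0}^{+\infty}M_n\B_{n+1}M_n^*,\qquad
M_0=1,\quad M_n=\A_1^{1/2}\cdots\A_n^{1/2}.
\end{equation}

\begin{thm}\label{thm:existence}
Assume \eqref{eq:crit} and $\tau(|\B|)<+\infty$. Then the series
\eqref{eq:series} converges almost uniformly, and $\mu_\Ss$ is the unique
solution to \eqref{eq:affine}.
\end{thm}

For bounded $\B$, \cite[Theorem 1.3]{BKS} gives bilateral almost uniform
convergence, and it gives almost uniform convergence when $\A$ has a power tail of
index $\alpha\in(1,2)$. That proof uses sharp asymptotics of the fractional
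moments of $\mu_\A^{\boxtimes n}$ and Cuculescu's maximal inequality. We use the
Markov and Cauchy--Schwarz inequalities in their place.

\subsection{Tails of free perpetuities}

We consider positive and symmetric $\B$ together, and distinguish the two cases
by an exponent $p$:
\begin{enumerate}
\item[(P)] $p=1$, $\B\ge0$ and $0<\tau(\B)<+\infty$;
\item[(S)] $p=2$, $(\A,\B)\eqd(\A,-\B)$ and $0<\tau(\B^2)<+\infty$.
\end{enumerate}
We write $f\sim h$ when $f/h\to1$.

\begin{thm}\label{thm:tails}
Assume \eqref{eq:crit} and either {\rm(P)} or {\rm(S)}. Then \eqref{eq:affine}
has a unique solution $\X$. It is positive under {\rm(P)} and symmetric under
{\rm(S)}, and its tail is as follows.
\begin{enumerate}
\item[(i)] If $\tau(\A^2)<+\infty$, then
\[
\lim_{t\to+\infty}t^{p/2}\,\mu_{|\X|}\big((t,+\infty)\big)
=\frac2\pi\sqrt{\frac{2\,\tau(\B^p)}{p\,\Var(\A)}}.
\]
\item[(ii)] If $\mu_\A\big((t,+\infty)\big)\sim c\,t^{-\alpha}$ with
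$\alpha\in(1,2)$ and $c>0$, then
\[
\lim_{t\to+\infty}t^{p/\alpha}\,\mu_{|\X|}\big((t,+\infty)\big)
=\frac{\sin(\pi/\alpha)}{\pi/\alpha}
\left(\frac{-\sin(\pi\alpha)}{p\,\pi c}\,\tau(\B^p)\right)^{1/\alpha}.
\]
\end{enumerate}
\end{thm}

The cases $p=1$ and $p=2$ contain the main results of \cite{BKS}, namely
Theorems 6.1 and 6.2 there (Theorems 1.5 and 1.6 of its introduction). Those
theorems assume in addition that $\B$ is bounded and that the model is
non-degenerate.

The idea is as follows. Put $\Y=\A^{1/2}\X\A^{1/2}$, and draw the graphs of
\[
u_\X(t)=\tau\left(\frac{\X^p}{t^p+\X^p}\right)\quad\mbox{and}\quad
u_\Y(t)=\tau\left(\frac{\Y^p}{t^p+\Y^p}\right)
\]
against $\log t$. Multiplicativity of the $S$-transform says that their
horizontal distance at height $v$ is exactly $\log S_\A(-v)$. Since
$\X\eqd\Y+\B$, the resolvent identity shows that their vertical distance is
asymptotic to $\tau(\B^p)t^{-p}$. This second step does not need $\Y$ and $\B$ to
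be free, which is why subordination can be avoided. Computing the area between the
graphs in both ways gives
\begin{equation}\label{eq:main}
\int_0^{u_\X(t)}\log S_\A(-v)\,\dd v\sim\frac{\tau(\B^p)}{p\,t^p},
\qquad t\to+\infty,
\end{equation}
and Karamata's Tauberian theorem turns this into Theorem \ref{thm:tails}.

Reading off the tail from an integrated difference between $AX+B$ and $AX$ is the
idea behind Goldie's implicit renewal theory \cite{Gol91}. Here Tonelli's theorem
takes the place of the renewal theorem. Integrals of $\log S_\A$ appeared earlier
in the work of Kargin \cite{Kar08} on Lyapunov exponents and of Haagerup and
M\"oller \cite{HaM13} on logarithmic moments.

\subsection{An explicit example}

Formula \eqref{eq:main} can be tested on the free beta prime perpetuity of
\cite[Section 4.1]{BKS}. There $\B=\A$ and, for a parameter $a>0$,
\[
S_\A(-v)=\frac{a+v}{a-v},\qquad S_\X(-v)=\frac{v}{a-v}.
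\]
Thus $v=u_\X(t)$ solves $tv^2=(1-v)(a-v)$, so $u_\X(t)^2\sim a/t$. As
$\log S_\A(-v)\sim2v/a$, the left-hand side of \eqref{eq:main} is asymptotic to
$u_\X(t)^2/a\sim1/t=\tau(\B)/t$.

\subsection{Organization of the paper}

Section \ref{sec:background} states the standard results on which we rely.
Section \ref{sec:walk} contains two elementary estimates for the products $M_n$.
Theorem \ref{thm:existence} is proved in Section \ref{sec:fixed} and Theorem
\ref{thm:tails} in Section \ref{sec:tails}. No result of \cite{BKS} is used in the
proofs. In particular, its subordination theorem and moment asymptotics, which are
of independent interest, are neither needed nor reproved.

\section{Background and notation}\label{sec:background}

\subsection{Affiliated operators and modes of convergence}

The state $\tau$ is faithful, normal and tracial, and $\cA$ is enlarged by a free
product whenever free copies are needed. Freeness of affiliated operators means
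freeness of the von Neumann algebras they generate. Two tuples are equal in
distribution if a trace-preserving isomorphism of the generated von Neumann
algebras carries one to the other.

A sequence $(x_n)_n$ in $\tcA$ converges to $x$ \emph{in measure} if
$\mu_{|x_n-x|}\big((\eps,+\infty)\big)\to0$ for all $\eps>0$. With this topology
$\tcA$ is a complete topological $*$-algebra \cite{Nel74}. For self-adjoint
elements, convergence in measure implies convergence in distribution. The
convergence is \emph{almost uniform} if there are projections $e\in\cA$ with
$\tau(1-e)$ arbitrarily small such that $\|(x_n-x)e\|\to0$. This implies
\emph{bilateral} almost uniform convergence, which asks only for
$\|e(x_n-x)e\|\to0$.

We write $\|x\|_p=\tau(|x|^p)^{1/p}$. Recall that $\|xy\|_1\le\|x\|_2\|y\|_2$, and
that $\tau(1-\bigwedge_je_j)\le\sum_j\tau(1-e_j)$ for projections $e_j$. Moreover,
\begin{equation}\label{eq:L2}
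\|xy\|_2=\|x\|_2\,\|y\|_2\qquad\mbox{for $*$-free }x,y\in L^2(\cA,\tau).
\end{equation}
For bounded $x,y$ this is the identity $\tau(x^*x\,yy^*)=\tau(x^*x)\tau(yy^*)$.
The general case follows by truncating $x^*x$ and $yy^*$ and using monotone
convergence.

\subsection{Free probability transforms}

Let $Z\in\tcA$ be self-adjoint and nonzero. Suppose that it is either positive, in
which case we put $p=1$, or symmetric, in which case we put $p=2$. Define
\[
u_Z(t)=\tau\left(\frac{Z^p}{t^p+Z^p}\right),\qquad r_Z=1-\mu_Z(\{0\}).
\]
Then $u_Z$ is a continuous decreasing bijection of $(0,+\infty)$ onto $(0,r_Z)$.
We denote its inverse by $T_Z$. In terms of the moment transform
$\psi_Z(z)=\tau\big(zZ(1-zZ)^{-1}\big)$, we have $u_Z(t)=-\psi_Z(-1/t)$ for
positive $Z$ and $u_Z(t)=-\psi_Z(-i/t)$ for symmetric $Z$. Hence the $S$-transform
$S_Z(z)=\frac{1+z}{z}\psi_Z^{-1}(z)$ satisfies
\begin{equation}\label{eq:ST}
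|S_Z(-v)|=\frac{1-v}{v\,T_Z(v)},\qquad v\in(0,r_Z).
\end{equation}
For positive $Z$ we have $S_Z(-v)>0$. For symmetric $Z$ the two branches of $S_Z$
differ by a sign, which does not affect \eqref{eq:ST}.

The next theorem is \cite[Corollary 6.6]{BV93} in the positive case and
\cite[Theorem 7]{APA09} in the symmetric case. For the atom at zero, see
\cite[Theorem 4.1]{Bel03}.

\begin{thm}\label{thm:S}
Let $Z\ne0$ be positive or symmetric, and free from $\A$. Then
$W=\A^{1/2}Z\A^{1/2}$ is nonzero and of the same type as $Z$, and
\[
S_W(-v)=S_\A(-v)\,S_Z(-v),\qquad v\in(0,v_0),
\]
for some positive $v_0\le\min\{r_\A,r_Z,r_W\}$. If $Z\ge0$, then
$r_W=\min\{r_\A,r_Z\}$ and one can take $v_0=r_W$.
\end{thm}

Put $g(v)=\log S_\A(-v)$, a continuous function on $(0,r_\A)$. By \eqref{eq:ST},
Theorem \ref{thm:S} gives
\begin{equation}\label{eq:shift}
T_W(v)=e^{-g(v)}\,T_Z(v),\qquad v\in(0,v_0).
\end{equation}

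\subsection{A Tauberian theorem}

We use Karamata's theorem in the following form.

\begin{thm}\label{thm:taub}
Let $\nu$ be a probability measure on $[0,+\infty)$, and let $\gamma\in(0,1)$ and
$d>0$. Then, as $s\to+\infty$,
\[
\int\frac{x}{s+x}\,\nu(\dd x)\sim\frac{d}{s^{\gamma}}
\qquad\Longrightarrow\qquad
\nu\big((s,+\infty)\big)\sim\frac{\sin(\pi\gamma)}{\pi\gamma}\,\frac{d}{s^{\gamma}}.
\]
\end{thm}

\begin{proof}
With $U(x)=\int_0^x\nu\big((y,+\infty)\big)\dd y$, the hypothesis reads
$\int_0^{+\infty}(s+x)^{-2}\dd U(x)\sim d\,s^{-1-\gamma}$. Karamata's theorem for
Stieltjes transforms \cite[Theorem 1.7.4]{BGT89} gives
$U(x)\sim d\,x^{1-\gamma}/\big(\Gamma(1+\gamma)\Gamma(2-\gamma)\big)$. By the
monotone density theorem \cite[Theorem 1.7.2]{BGT89}, this relation may be
differentiated.
\end{proof}

\section{Free multiplicative random walk}\label{sec:walk}

Let $\Pi_n=M_nM_n^*$. The first lemma describes $g$ near zero. The second shows
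that $\Pi_n$ decays at the exponential rate $g(v)$ outside a projection of trace
at most $2v$.

\begin{lemma}\label{lem:g}
The function $g$ is strictly positive, and the following hold as $v\to0+$.
\begin{enumerate}
\item[(i)] $g(v)\to0$ and $g(v)/v\to\Var(\A)\in(0,+\infty]$.
\item[(ii)] If $\mu_\A\big((t,+\infty)\big)\sim c\,t^{-\alpha}$ with
$\alpha\in(1,2)$ and $c>0$, then
\[
g(v)\sim\frac{\pi\alpha c}{-\sin(\pi\alpha)}\,v^{\alpha-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=T_\A(v)$, so that $v=\tau\big(\A(t+\A)^{-1}\big)$ and
$(1-v)/t=\tau\big((t+\A)^{-1}\big)$. As $v\to0+$, we have $t\to+\infty$ and
$tv\to\tau(\A)=1$. The identity
\[
\frac{1-x}{t+x}=\frac{1-x}{t+1}+\frac{(x-1)^2}{(t+1)(t+x)},
\]
together with \eqref{eq:ST} and $\tau(\A)=1$, gives
\[
S_\A(-v)-1=\frac1v\,\tau\left(\frac{1-\A}{t+\A}\right)=\frac{D(t)}{(t+1)v},
\qquad D(t):=\tau\left(\frac{(\A-1)^2}{t+\A}\right).
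\]
Since $\A$ is non-Dirac, $D(t)>0$, and so $g(v)>0$. For $t\ge1$ the operator under
the trace in $D(t)$ is at most $\A+1$. Hence $D(t)\to0$ by dominated convergence,
and $g(v)\sim D(t)$. Monotone convergence gives $tD(t)\to\Var(\A)$, which proves
(i).

For (ii), note that $D(t)=\tau\big(\A^2(t+\A)^{-1}\big)+O(1/t)$. Let
$h(y)=y^2/(1+y)$. Since $x^\alpha\mu_\A\big((x,+\infty)\big)$ is bounded on
$(0,+\infty)$, dominated convergence yields
\[
\tau\left(\frac{\A^2}{t+\A}\right)
=t\int_0^{+\infty}h'(y)\,\mu_\A\big((ty,+\infty)\big)\,\dd y
\sim c\,t^{1-\alpha}\int_0^{+\infty}h'(y)\,y^{-\alpha}\,\dd y.
\]
Integrating by parts, the last integral equals
$\alpha\int_0^{+\infty}y^{1-\alpha}(1+y)^{-1}\dd y=-\pi\alpha/\sin(\pi\alpha)$.
As $\alpha<2$ and $t\sim1/v$, we obtain (ii).
\end{proof}

\begin{lemma}\label{lem:decay}
For $n\ge1$ and $v\in(0,r_\A)$,
\[
\mu_{\Pi_n}\big((v^{-1}e^{-n g(v)},+\infty)\big)\le2v.
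\]
In particular, $M_n\to0$ in measure.
\end{lemma}

\begin{proof}
We have $\Pi_1=\A_1$ and $\Pi_{n+1}=\A_1^{1/2}\Pi_n'\A_1^{1/2}$, where $\Pi_n'$ is
a copy of $\Pi_n$ free from $\A_1$. By induction, \eqref{eq:ST} and
\eqref{eq:shift} give
\[
t:=T_{\Pi_n}(v)=\frac{1-v}{v}\,e^{-n g(v)}\le v^{-1}e^{-n g(v)}.
\]
Since $x/(t+x)\ge1/2$ for $x\ge t$, we get
$\mu_{\Pi_n}\big((t,+\infty)\big)\le2u_{\Pi_n}(t)=2v$. Finally, $g(v)>0$ and $v$ is
arbitrarily small, so $|M_n^*|^2=\Pi_n\to0$ in measure.
\end{proof}

\begin{remark}
These two computations are not new. The identity in the first proof is the one
behind \cite[Lemma 3.13]{BKS}, and expansions of the $S$-transform for regularly
varying tails are studied in \cite{KS22}. The second proof is a quantitative form
of the argument used in \cite[Section 3]{HaM13}.
\end{remark}

\section{The fixed point equation}\label{sec:fixed}

We prove Theorem \ref{thm:existence}. Write $C_n=M_n\B_{n+1}M_n^*$ and
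$\Ss_n=\sum_{j<n}C_j$. From \cite[Lemma 3.17]{BKS}, which follows \cite{Cu71}, we
borrow the device of cutting $\Pi_n$ by spectral projections along a subsequence.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\emph{Convergence.} By Lemma \ref{lem:g} (i), there is $a>0$ such that
$g(v)\ge av$ for small $v$. Put
\[
\delta_k=2^k\exp(-a2^k),\qquad e_k=\mathbf 1_{[0,\delta_k]}(\Pi_{4^k}).
\]
For large $k$, Lemma \ref{lem:decay} with $n=4^k$ and $v=2^{-k}$ gives
$\tau(1-e_k)\le2^{1-k}$.

Let $4^k\le n<4^{k+1}$. Since $\|\A^{1/2}\|_2=1$, repeated use of \eqref{eq:L2}
shows that
\begin{align*}
\big\|M_n|\B_{n+1}|^{1/2}\big\|_2^2&=\tau(|\B|),\\
\big\|e_kM_n|\B_{n+1}|^{1/2}\big\|_2^2&=\|e_kM_{4^k}\|_2^2\,\tau(|\B|)
=\tau(e_k\Pi_{4^k}e_k)\,\tau(|\B|)\le\delta_k\,\tau(|\B|).
\end{align*}
Writing $\B_{n+1}=|\B_{n+1}|^{1/2}\,\mathrm{sgn}(\B_{n+1})\,|\B_{n+1}|^{1/2}$ and
applying the Cauchy--Schwarz inequality, we get
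$\|C_ne_k\|_1\le\delta_k^{1/2}\tau(|\B|)$. Let
$q_n=\mathbf 1_{[0,n^{-2}]}(|C_ne_k|)$. Then $\|C_ne_kq_n\|\le n^{-2}$, and
Markov's inequality gives $\tau(1-q_n)\le n^2\delta_k^{1/2}\tau(|\B|)$.

For large $N$, the projection
$e=\bigwedge_{k\ge N}e_k\wedge\bigwedge_{n\ge4^N}q_n$ therefore satisfies
\[
\|C_ne\|\le n^{-2}\quad(n\ge4^N),\qquad
\tau(1-e)\le\sum_{k\ge N}\left(2^{1-k}+64^{k+1}\delta_k^{1/2}\tau(|\B|)\right).
\]
The last series converges, so $\tau(1-e)\to0$ as $N\to+\infty$. Hence $(\Ss_n)_n$
is Cauchy in measure and has a self-adjoint limit $\Ss\in\tcA$. For $n\ge4^N$ we
have $\|(\Ss-\Ss_n)e\|\le\sum_{j\ge n}j^{-2}$, so the convergence is almost
uniform.

\emph{Existence.} We have $\Ss=\A_1^{1/2}\Ss'\A_1^{1/2}+\B_1$, where $\Ss'$ is the
series built from $(\A_n,\B_n)_{n\ge2}$. As $\Ss'$ is a copy of $\Ss$ free from
$(\A_1,\B_1)$, the measure $\mu_\Ss$ solves \eqref{eq:affine}.

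\emph{Uniqueness.} Let $\X$ be any solution, taken free from
$(\A_n,\B_n)_{n\ge1}$. Applying \eqref{eq:affine} successively with
$(\A_n,\B_n),\ldots,(\A_1,\B_1)$ gives $\X\eqd\Ss_n+M_n\X M_n^*$. By Lemma
\ref{lem:decay}, the right-hand side tends to $\Ss$ in measure. Thus $\X\eqd\Ss$.
\end{proof}

\begin{remark}
Allowing non-self-adjoint $\X$ produces no further solutions. The imaginary part of
such a solution solves \eqref{eq:affine} with $\B=0$, so it vanishes by uniqueness.
\end{remark}

\section{Tails of the solution}\label{sec:tails}

Assume (P) or (S). Let $\X$ be the solution given by Theorem \ref{thm:existence},
taken free from $(\A,\B)$. Under (P) all terms of \eqref{eq:series} are positive,
so $\X\ge0$. Under (S) the variable $-\X$ is also a solution, so $\X$ is symmetric.
In both cases $\X\ne0$, because $\B\ne0$. Thus Theorem \ref{thm:S} applies to
$\X$ and $\Y=\A^{1/2}\X\A^{1/2}$. Define
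\[
\Phi(w)=\int_0^wg(v)\,\dd v,\qquad w\in(0,r_\A).
\]
Theorem \ref{thm:tails} will follow from the next result, which is
\eqref{eq:main}. It needs nothing about $\A$ beyond \eqref{eq:crit}.

\begin{thm}\label{thm:Phi}
As $t\to+\infty$,
\[
\Phi\big(u_\X(t)\big)\sim\frac{\tau(\B^p)}{p\,t^p}.
\]
\end{thm}

\subsection{Two lemmas}

We first find the vertical distance between the graphs of $u_\X$ and $u_\Y$.
Resolvents are also expanded in $\B$ in \cite[Lemmas 6.4 and 6.7]{BKS}, after
subordination has replaced $\X$ by a scalar. We expand directly around $\Y$.

\begin{lemma}\label{lem:vertical}
As $t\to+\infty$, we have $t^p\big(u_\X(t)-u_\Y(t)\big)\to\tau(\B^p)$.
\end{lemma}

\begin{proof}
Put $R_Z=(1+Z/t)^{-1}$ for positive $Z$ and $R_Z=(1+iZ/t)^{-1}$ for symmetric $Z$.
In both cases
\[
u_Z(t)=1-\tau(R_Z),\qquad\|R_Z\|\le1,\qquad\lim_{t\to+\infty}\|R_Z-1\|_2=0.
\]
It follows that $R_Zb\to b$ and $bR_Z\to b$ in $L^p(\cA,\tau)$ for every bounded
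$b$, and hence by density for every $b\in L^p(\cA,\tau)$.

\emph{Positive $\B$.} Since $\X\eqd\Y+\B$, the resolvent identity in $\tcA$ gives
\[
t\big(u_\X(t)-u_\Y(t)\big)=t\,\tau(R_\Y-R_{\Y+\B})
=\tau(R_\Y\,\B\,R_{\Y+\B})\longrightarrow\tau(\B).
\]

\emph{Symmetric $\B$.} By freeness, $(\A,\B,\X)\eqd(\A,-\B,\X)$. Hence both
$\Y+\B$ and $\Y-\B$ are distributed as $\X$. Write $R_\pm=R_{\Y\pm\B}$. The
resolvent identities
\[
R_\Y-R_\pm=\pm\frac it\,R_\Y\,\B\,R_\pm,\qquad
R_+-R_-=-\frac{2i}{t}\,R_+\,\B\,R_-
\]
give
\[
t^2\big(u_\X(t)-u_\Y(t)\big)=\frac{t^2}{2}\,\tau(2R_\Y-R_+-R_-)
=\tau(R_\Y\,\B\,R_+\,\B\,R_-).
\]
This tends to $\tau(\B^2)$, because $R_\Y\B\to\B$ and $R_+\B R_-\to\B$ in
$L^2(\cA,\tau)$.
\end{proof}

Next we use the horizontal distance to estimate the area between the graphs.

\begin{lemma}\label{lem:area}
For all sufficiently large $t$,
\[
\Phi\big(u_\Y(t)\big)\le\int_t^{+\infty}\big(u_\X(s)-u_\Y(s)\big)\frac{\dd s}{s}
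\le\Phi\big(u_\X(t)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $\log T_\X-\log T_\Y=g$ on some interval $(0,v_0)$. Using
Lemma \ref{lem:vertical}, take $t$ so large that $u_\Y(s)<u_\X(s)<v_0$ for all
$s\ge t$. The integral in the statement is then the measure of the set
\[
\{(s,v)\colon s>t,\ u_\Y(s)<v<u_\X(s)\}
\]
with respect to $s^{-1}\dd s\,\dd v$. The section of this set at height $v>0$ is
empty if $v\ge u_\X(t)$. Otherwise it is the interval
\[
\big(\max\{t,T_\Y(v)\},\,T_\X(v)\big).
\]
The $s^{-1}\dd s$-measure of this interval is at most $g(v)$, and it equals $g(v)$
when $v\le u_\Y(t)$. Tonelli's theorem gives both inequalities.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:Phi}]
By Lemma \ref{lem:vertical}, the integral in Lemma \ref{lem:area} is asymptotic to
$\tau(\B^p)/(p\,t^p)$. The two bounds in Lemma \ref{lem:area} differ by at most
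\[
\big(u_\X(t)-u_\Y(t)\big)\sup_{0<v\le u_\X(t)}g(v).
\]
This is $o(t^{-p})$ by Lemma \ref{lem:vertical}, since $u_\X(t)\to0$ and
$g(0+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Only the two limits remain to be proved. In case (i) put $\alpha=2$ and
$K=\Var(\A)/2$. In case (ii) put $K=-\pi c/\sin(\pi\alpha)$. In both cases Lemma
\ref{lem:g} gives $\Phi(w)\sim Kw^\alpha$ as $w\to0+$. Theorem \ref{thm:Phi} then
shows that, as $s\to+\infty$,
\[
\tau\left(\frac{\X^p}{s+\X^p}\right)=u_\X(s^{1/p})
\sim\left(\frac{\tau(\B^p)}{pK}\right)^{1/\alpha}s^{-1/\alpha}.
\]
Apply Theorem \ref{thm:taub} to the distribution of $\X^p=|\X|^p$ with
$\gamma=1/\alpha$, and set $s=t^p$. We obtain
\[
\mu_{|\X|}\big((t,+\infty)\big)\sim\frac{\sin(\pi/\alpha)}{\pi/\alpha}
\left(\frac{\tau(\B^p)}{pK}\right)^{1/\alpha}t^{-p/\alpha}.
\]
Substituting the values of $\alpha$ and $K$ gives (i) and (ii).
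\end{proof}

\begin{thebibliography}{99}

\bibitem{APA09}
O.~Arizmendi and V.~P\'erez-Abreu.
The $S$-transform of symmetric probability measures with unbounded supports.
\emph{Proc. Amer. Math. Soc.}, 137:3057--3066, 2009.

\bibitem{Bel03}
S.~T. Belinschi.
The atoms of the free multiplicative convolution of two probability distributions.
\emph{Integral Equations Operator Theory}, 46:377--386, 2003.

\bibitem{BKS}
S.~Belinschi, B.~Ko\l{}odziejek, and K.~Szpojankowski.
Free perpetuities I: Existence, subordination and tail asymptotics.
arXiv:2503.10319, 2025.

\bibitem{BV93}
H.~Bercovici and D.~Voiculescu.
Free convolution of measures with unbounded support.
\emph{Indiana Univ. Math. J.}, 42:733--773, 1993.

\bibitem{BGT89}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1989.

\bibitem{Cu71}
I.~Cuculescu.
Martingales on von Neumann algebras.
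\emph{J. Multivariate Anal.}, 1:17--27, 1971.

\bibitem{GBL21}
T.~Gauti\'e, J.-P. Bouchaud, and P.~Le~Doussal.
Matrix Kesten recursion, inverse-Wishart ensemble and fermions in a Morse potential.
arXiv:2101.08082, 2021.

\bibitem{Gol91}
C.~M. Goldie.
Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.}, 1:126--166, 1991.

\bibitem{HaM13}
U.~Haagerup and S.~M\"oller.
The law of large numbers for the free multiplicative convolution.
In \emph{Operator Algebra and Dynamics}, Springer, 2013. arXiv:1211.4457.

\bibitem{Kar08}
V.~Kargin.
Lyapunov exponents of free operators.
\emph{J. Funct. Anal.}, 255:1874--1888, 2008.

\bibitem{Kes73}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.}, 131:207--248, 1973.

\bibitem{KS22}
B.~Ko\l{}odziejek and K.~Szpojankowski.
A phase transition for tails of the free multiplicative convolution powers.
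\emph{Adv. Math.}, 403:108398, 2022.

\bibitem{KS26}
B.~Ko\l{}odziejek and K.~Szpojankowski.
On the empirical spectral distribution of matrix perpetuities.
arXiv:2605.31054, 2026.

\bibitem{LBK26}
J.~Le~Bihan and B.~Ko\l{}odziejek.
Finite free perpetuities.
arXiv:2606.19115, 2026.

\bibitem{Nel74}
E.~Nelson.
Notes on non-commutative integration.
\emph{J. Funct. Anal.}, 15:103--116, 1974.

\end{thebibliography}

\end{document}
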